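\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}
\title{Over-Cancelled U(1) Anomaly and Optimal Decoupling of the First Two
Generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sfermions of mass $m$ in the first two generations give a negative two-loop
mass squared to the stops. A low cut-off $M_*$ shortens the logarithm in this
correction and anomaly-cancelling matter removes it, but a negative remainder
survives in both cases. We construct a model in which the mixed anomaly of the
U(1) that generates $m$ is over-cancelled. The complete two-loop correction
then passes through zero, at a point where it can also be stationary in the
mass of the extra matter. Its sensitivity to the mass parameters falls as
$1/\ln(M_*/m)$, and we prove that this is asymptotically optimal. With five
extra pairs the correction is positive for $M_*\gtrsim250\,m$, and
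$m\simeq100$ TeV is compatible with TeV stops.
\end{abstract}

\maketitle

How heavy can the squarks and sleptons of the first two generations be, if the
stops are to stay near 1 TeV? The question decides whether decoupling
\cite{decoupling} can solve the supersymmetric flavor problem. The D-term of a
$U(1)_X$ gauge symmetry easily gives a large mass $m$ to two generations only
\cite{DP}. At two loops, however, the heavy scalars feed into the masses of
the light ones through the gauge interactions. The effect is negative, and it
threatens both color conservation and the naturalness of the electroweak scale
\cite{AM}.

Two remedies are known within weakly coupled four-dimensional models that
leave the standard model gauge group as it is. Komine, Yamada and Yamaguchi
\cite{KYY} lowered the cut-off $M_*$, so that the correction, of order
$m^2\ln(M_*/m)$, has little room to grow. For $M_*=100$ TeV, with the boundary
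masses of the light scalars and the gluino mass at 1 TeV, they found
$m\lesssim17$ TeV. Hisano, Kurosawa and Nomura \cite{HKN1,HKN2} removed the
logarithm by adding vector-like matter that cancels the mixed anomalies of
$U(1)_X$. A finite term is left. In the absence of holomorphic soft masses
they found it to be negative, at best $-0.36\%$ of $m^2$ with one extra pair
and $-0.24\%$ with four. They noted that gauge mediation can cancel it
accidentally, but at the price of a gluino mass near $0.1\,m$. Larger
hierarchies can be obtained if the third generation is composite, lives
elsewhere in an extra dimension, or is charged under a separate gauge group
\cite{nonuniversal}. Those constructions give up the flavor universality of
the gauge interactions, and we will not follow them.

In this paper we add more negatively charged matter than anomaly cancellation
requires. A negative supertrace is known to give a positive logarithmic term
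\cite{PT}. We use that term to cancel the finite one, and we place the extra
matter at a stationary point of its threshold correction. The resulting
insensitivity is in the spirit of a focus point \cite{FMM}. We first give an
explicit model. We then show that the color-breaking bound turns into the
condition that $M_*/m$ be large enough, and that the sensitivity of the light
masses is of order $m^2/\ln(M_*/m)$, in place of $m^2\ln(M_*/m)$ in
Ref.~\cite{KYY} and $m^2$ in Ref.~\cite{HKN2}. A matching lower bound shows
that other choices of charges and masses cannot do asymptotically better.

Let us first set up the model. The quarks and leptons of the first two
generations have $U(1)_X$ charge $+1$. The third generation and the Higgs
doublets are neutral. We add $N=5$ pairs $\Psi_j,\bar\Psi_j$ in the ${\bf 5}$
and $\bar{\bf 5}$ of $SU(5)$, all of charge $-1$. They are odd under a parity
that forbids mixing with ordinary matter. There are also singlets
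$\chi,\bar\chi$ of charge $-1$, $S,Y$ of charge $+2$, $\phi$ of charge $-2$,
and a neutral $Z$. The superpotential is
\begin{equation}
 W=S\Big(\lambda\chi\bar\chi+\lambda_\Psi\sum_j\Psi_j\bar\Psi_j\Big)
   +\lambda_Z Z\,(S\phi-v^2)+m_Y Y\phi ,
 \label{W}
\end{equation}
with positive parameters and $\lambda_\Psi>\lambda$. Giving the extra matter
and the field that relaxes the D-term their masses from a common source is an
idea of Ref.~\cite{HKN1}. Eq.~(\ref{W}) is a renormalizable version of it in
which no holomorphic soft mass arises. As in Ref.~\cite{KYY}, we take the
anomaly to be cancelled by a Green--Schwarz mechanism at $M_*$ and treat the
Fayet--Iliopoulos term $\xi>0$ as a constant. The potential contains
$g^2D^2/2$, where $D=\xi+\sum_iQ_i|y_i|^2$ and the sum runs over all scalars
$y_i$ with their charges $Q_i$.

The tree-level vacuum can be found exactly. We assume
\begin{equation}
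 \rho\equiv\frac{\lambda^2}{g^2}\le1,\qquad \lambda_Z^2>8\lambda^2,\qquad
 \frac{6\lambda\bar v^2}{\sqrt\xi}\le m_Y<\frac{\lambda_Z^2v^2}{\lambda\sqrt\xi},
 \label{range}
\end{equation}
where $\bar v^2=\lambda_Z^2v^2/(\lambda_Z^2-2\lambda^2)$. The second condition
ensures that the interval for $m_Y$ is not empty. Put
$m^2\equiv\lambda^2|S|^2$ and use $g^2D^2/2\ge m^2D-m^4/2g^2$, which is an
equality when $g^2D=m^2$. The mass terms of $\chi$ and $\bar\chi$ cancel, and
we obtain
\begin{align}
 V\ge{}& U+m^2\Big(2|Y|^2+\sum_{\rm heavy}|y_i|^2\Big)
 +(\lambda_\Psi^2-\lambda^2)|S|^2\sum_j\big(|\Psi_j|^2+|\bar\Psi_j|^2\big)
 +\Big|\frac{\partial W}{\partial S}\Big|^2
 +\Big|\frac{\partial W}{\partial\phi}\Big|^2, \label{Vbound}\\
 U={}&\lambda_Z^2|S\phi-v^2|^2+m_Y^2|\phi|^2
 +\lambda^2|S|^2\Big[\xi+\Big(2-\frac\rho2\Big)|S|^2-2|\phi|^2\Big].
\end{align}
The function $U$ grows at large fields. It is at least $\lambda_Z^2v^4$ when
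$S\phi=0$, and the upper limit on $m_Y$ makes it smaller than this at some
points near the origin. Its minimum therefore has $S\phi>0$. The two
stationarity conditions give
\begin{equation}
 m_Y^2|\phi|^2=m^2\big[\xi+(4-\rho)|S|^2\big],\qquad S\phi<\bar v^2 .
 \label{stat}
\end{equation}
These imply $m^2\le\lambda m_Y\bar v^2/\sqrt\xi\le m_Y^2/6$. The condition
$g^2D=m^2$ can then be met with $\bar\chi=0$ and
\begin{equation}
 |\chi|^2=\xi+(2-\rho)|S|^2-2|\phi|^2\ge\frac23\big[\xi+(1-\rho)|S|^2\big]>0 .
\end{equation}
With all remaining fields set to zero, Eq.~(\ref{Vbound}) is saturated, so
this is a global minimum. The neutral light scalars are massless at this
level.

In this vacuum the first two generations have scalar mass $m$. Since $F_S=0$,
the fermions and scalars of the extra matter have masses squared
\begin{equation}
 M^2=r\,m^2,\qquad (r-1)\,m^2,\qquad r\equiv\lambda_\Psi^2/\lambda^2 .
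\end{equation}
The ratio $M/m$ does not depend on $\xi$, $v$ or $m_Y$. It will be useful to
allow $N$ pairs of any charge $-q$, in which case $M^2=rq\,m^2$. Each pair has
Dynkin index 1 and the two heavy generations have index 4. The mixed anomaly
with each standard model group is thus
\begin{equation}
 \sum_iT^iQ_i=4-Nq\equiv-a .
\end{equation}
Ref.~\cite{KYY} has $a=-4$ and Refs.~\cite{HKN1,HKN2} have $a=0$. The model
above has $a=1$.

We now turn to the color instability. Consider a chiral multiplet whose scalar
and fermion have masses squared $s$ and $f$. Its two-loop effect on a light
scalar $k$ is known \cite{PT,HKN2}, but we need its precise form and derive it
briefly. In terms of the correlators of the current multiplet \cite{MSS},
\begin{equation}
 \delta m_k^2=-\sum_AC_A^k\Big(\frac{\alpha_A}{4\pi}\Big)^2\sum_iT_A^i
 \int_0^{\Lambda^2}dp^2\,\big(3c_1-4c_{1/2}+c_0\big)_i ,
\end{equation}
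where $C_A^k$ is the quadratic Casimir and hypercharge has the $SU(5)$
normalization. With $y=x(1-x)$ and ${\cal L}(z)=-\ln(z+yp^2)$, the one-loop
correlators are, up to a common constant,
\begin{equation}
 c_0=\int_0^1\!dx\,{\cal L}(s),\quad
 c_{1/2}=\int_0^1\!dx\,2x\,{\cal L}(z_x),\quad
 c_1=\int_0^1\!dx\,\big[(1-4y){\cal L}(s)+4y{\cal L}(f)\big],
\end{equation}
where $z_x=xs+(1-x)f$. The symmetry $x\to1-x$ lets us replace the total weight
$4-12y$ of ${\cal L}(s)$ by $8x-12y$. Hence
\begin{equation}
 3c_1-4c_{1/2}+c_0=\int_0^1\!dx\,\Big\{12y\big[{\cal L}(f)-{\cal L}(s)\big]
 -8x\big[{\cal L}(z_x)-{\cal L}(s)\big]\Big\}.
\end{equation}
For large $\Lambda$ the $p^2$ integral of ${\cal L}(z')-{\cal L}(z)$ is
$[\varphi(z)-\varphi(z')]/y$, with $\varphi(z)=z[\ln(y\Lambda^2/z)+1]$. The
remaining integrals are $\int_0^1dx\ln y=-2$ and
\begin{equation}
 \int_0^1\!dx\,\frac{s\ln s-z_x\ln z_x}{1-x}
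 =s\,\Li(1-f/s)+s\ln s-f\ln f-(s-f).
\end{equation}
Writing $\Lambda^2=eM_*^2$, we arrive at
\begin{gather}
 \delta m_k^2=-m^2\sum_AC_A^k\Big(\frac{\alpha_A}{2\pi}\Big)^2B_A,\qquad
 B_A=\frac1{m^2}\sum_iT_A^i\,G(s_i,f_i), \label{master}\\
 G(s,f)=s\ln\frac{M_*^2}{s}-f\ln\frac{M_*^2}{f}-2(s-f)+2s\,\Li(1-f/s).
 \label{G}
\end{gather}
A different regulator only rescales $\Lambda/M_*$. With our choice the case
$f=0$ reproduces the logarithmic and finite terms of Ref.~\cite{KYY}, with
boundary masses given at $M_*$ in the $\overline{\rm DR}'$ scheme. No
hypercharge D-term is induced at this order, because the heavy generations are
complete and degenerate and the two members of each pair have equal masses.

A heavy squark or slepton has $G=m^2(\ell+c)$, where
\begin{equation}
 \ell=\ln\frac{M_*^2}{m^2},\qquad c=\frac{\pi^2}{3}-2=1.290 .
\end{equation}
A multiplet with negative soft mass $s-f=-d$ and $f=rd$, $r>1$, has
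\begin{gather}
 G=d\Big[\gamma(r)-\ln\frac{M_*^2}{d}\Big],\label{Gneg}\\
 \gamma(r)=2+r\ln r-(r-1)\ln(r-1)+2(r-1)\Li\Big(\frac{-1}{r-1}\Big).
\end{gather}
Differentiating Eq.~(\ref{G}) at fixed $s-f$ gives
\begin{equation}
 \frac{\partial G}{\partial f}\Big|_{s-f}=2\Li(1-f/s)-3\ln(s/f).
 \label{slope}
\end{equation}
Thus $\gamma'(r)=2\Li(-u)+3\ln(1+u)$ with $u=1/(r-1)$. The derivative of this
expression with respect to $\ln u$ is $3u/(1+u)-2\ln(1+u)$. It starts from
zero, increases up to $u=1/2$ and then decreases without bound. Therefore
$\gamma'$ is positive for small $u$, changes sign once, and stays negative.
The function $\gamma$ has a single minimum,
\begin{equation}
 \kappa\equiv\gamma(r_0)=1.439,\qquad r_0=1.226 .
\end{equation}
The minimum is shallow: $\gamma(1.1)=1.495$ and $\gamma(1.5)=1.518$.

For degenerate complete multiplets the three $B_A$ are equal, and
\begin{equation}
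 B=4c+(4+a)\big[\gamma(r)+\ln q\big]-a\,\ell .
 \label{B}
\end{equation}
At $a=0$ its smallest value is
\begin{equation}
 B_0(N)=4\Big[c+\kappa-\ln\frac N4\Big]=4\Big[2.729-\ln\frac N4\Big].
 \label{B0}
\end{equation}
For $\alpha_3=0.0805$ and $N=1,2,3,4$ this gives squark corrections of
$-0.36$, $-0.30$, $-0.26$ and $-0.24$ per cent of $m^2$. These are the four
optimal values found numerically in Ref.~\cite{HKN2}. Eq.~(\ref{B0}) also
shows that more pairs are of little help, since $B_0$ stays positive up to
$N=61$.

For $a>0$ the situation changes. The coefficient $B$ decreases linearly with
$\ell$ and vanishes at one value of $M_*/m$. For any larger cut-off {\it the
two-loop correction to every light scalar mass squared is positive}, whatever
the size of $m$. At $r=r_0$ the zero is also stationary in $M$, so the only
first-order sensitivity left is the coefficient $a$ of the logarithm.

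To quantify this we use, in the manner of Ref.~\cite{BG},
\begin{equation}
 {\cal F}=|B|+\Big|\frac{\partial B}{\partial\ln M_*^2}\Big|
 +\sum_j\Big|\frac{\partial B}{\partial\ln M_j^2}\Big| ,
\end{equation}
where $M_j$ is the supersymmetric mass of the $j$-th pair. By dimensional
analysis ${\cal F}$ also bounds the sensitivity of $m^2B$ to $\ln m^2$, in
units of $m^2$. Define
\begin{equation}
 M_0^2=\frac4N\,e^{\kappa+1}m^2=\frac{45.9}{N}\,m^2,\qquad
 \ell_0=\ln\frac{M_*^2}{M_0^2}.
\end{equation}
At $r=r_0$, Eq.~(\ref{B}) becomes $B=B_0-a\ell_0+[(4+a)\ln(1+a/4)-a]$, and the
bracket lies between $0$ and $a^2/8$. Along the zero of $B$ with small $a$ we
therefore have, at fixed $N$,
\begin{equation}
 {\cal F}=a=\frac{B_0(N)}{\ell_0}\Big[1+O(\ell_0^{-2})\Big].
 \label{attain}
\end{equation}
A longer logarithm now reduces the sensitivity.

We next show that Eq.~(\ref{attain}) cannot be improved. Take any set of
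vector-like pairs of total index $N\le45$, without mixing or holomorphic soft
masses. Let the two members of pair $j$ have a common soft mass squared
$\delta_j\le m^2$, of either sign. Let the masses $M_j\le M_*$ be arbitrary,
provided no scalar is tachyonic, and let $M_*\ge M_0$. Then, at two loops,
\begin{equation}
 {\cal F}\ge\frac{B_0(N)}{\ell_0+2}.
 \label{bound}
\end{equation}
To see this, let $G_0$ denote $G$ with $M_*$ replaced by $M_0$, and let $T_j$
be the index of pair $j$. We have
\begin{equation}
 B=\ell_0\frac{\partial B}{\partial\ln M_*^2}
 +4\Big[\ln\frac{M_0^2}{m^2}+c\Big]+\frac1{m^2}\sum_jT_jG_{0,j}.
 \label{split}
\end{equation}
It is enough to show for each pair that
\begin{equation}
 G_0+(\ell_0+2)\Big|\frac{\partial G}{\partial\ln f}\Big|\ge-\frac{4m^2}{N}.
 \label{each}
\end{equation}
Indeed, inserting this in Eq.~(\ref{split}) gives
$(\ell_0+2){\cal F}\ge4[\ln(M_0^2/m^2)+c]-4=B_0$.

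For $\delta=0$ we have $G_0=0$. For $\delta=-d<0$, Eq.~(\ref{Gneg}) gives
\begin{equation}
 G_0\ge d\big[\kappa-\ln(M_0^2/d)\big]\ge-M_0^2e^{-\kappa-1}=-4m^2/N,
\end{equation}
where the second step is a minimization over $d$. This proves
Eq.~(\ref{each}) for $\delta\le0$.

For $\delta>0$ put $t=\delta/f$ and $w=\ln(M_0^2/\delta)$. Note that $w\ge0$,
because $N\le45$. Eqs.~(\ref{G}) and (\ref{slope}) take the form
$G_0=\delta[w+h(t)]$ and $\partial G/\partial\ln f=-\delta\,\sigma(t)$, where
\begin{gather}
 h(t)=\Big(1+\frac1t\Big)\Big[2\Li\Big(\frac t{1+t}\Big)
 -\ln\Big(1+\frac1t\Big)\Big]-\frac{\ln t}{t}-2,\\
 \sigma(t)=t\,h'(t)=\frac1t\Big[3\ln(1+t)-2\Li\Big(\frac t{1+t}\Big)\Big].
\end{gather}
Direct differentiation gives
\begin{equation}
 (t\sigma)'=\frac{3-2\ln(1+t)/t}{1+t}>0,\qquad
 (t\sigma)''=\frac{2}{(1+t)^2}
 \Big[\int_0^1\!dx\,\frac{1+x+2xt}{(1+xt)^2}-\frac32\Big]\le0,
\end{equation}
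where the last integrand is at most $1+x$. Hence $\sigma$ is positive and
decreases from $\sigma(0)=1$, while $h$ increases. We need the values
\begin{equation}
 h(1)=-1.057,\qquad h(4)=0.061,\qquad \sigma(1)=0.915,\qquad \sigma(4)=0.670 .
\end{equation}
Consider $E=w+h+(\ell_0+2)\sigma$. For $t\ge4$ all its terms are non-negative.
For $1\le t\le4$ we have $E\ge h(1)+2\sigma(4)>0$. For $t\le1$, the condition
$f\le M_*^2$ means $\ln(1/t)\le\ell_0+w$, so that
$h(t)\ge h(1)-\sigma(t)(\ell_0+w)$. Then
$E\ge(1-\sigma)w+h(1)+2\sigma(1)>0$. The left side of Eq.~(\ref{each}) equals
$\delta E$, and Eq.~(\ref{bound}) follows.

Table~\ref{tab} compares the models. For $N=5$ and $q=1$ the zero lies at
$\ell=12.4$. There ${\cal F}=1$, while the bound (\ref{bound}) is $0.83$. The
same five pairs with a cancelled anomaly have ${\cal F}\ge10$.

\begin{table}[t]
\caption{The two-loop coefficient $B$ and the sensitivity ${\cal F}$ at fixed
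gauge coupling. The last column is the largest $m/m_0$ for which the QCD
correction and its sensitivities add up to at most $m_0^2$, namely
$81/\sqrt{\cal F}$ for $\alpha_3=0.067$. Extra matter is taken at $r=r_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Model & $a$ & $\ell$ & $B$ & ${\cal F}$ & $m/m_0$\\ \hline
No extra matter \cite{KYY} & $-4$ & 3.5 & 19 & 23 & 17\\
No extra matter \cite{KYY} & $-4$ & 12.4 & 55 & 59 & 11\\
One pair \cite{HKN2} & 0 & any & 16.5 & 16.5 & 20\\
Four pairs \cite{HKN2} & 0 & any & 10.9 & 10.9 & 25\\
Five pairs & 0 & any & 10.0 & 10.0 & 26\\
Five pairs, Eq.~(\ref{W}) & 1 & 12.4 & 0 & 1 & 81\\
\end{tabular}
\end{ruledtabular}
\end{table}

Let us include the one-loop running of the couplings in the five-pair model.
The beta function coefficients are $(b_1,b_2,b_3)=(58/5,6,2)$, and
$\alpha_A(M_*)/\alpha_A(m)=1/(1-x_A)$ with $x_A=b_A\alpha_A(m)\ell/4\pi$. In
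Eq.~(\ref{master}) the couplings are then taken at $m$, and $\ell$ in
Eq.~(\ref{B}) is replaced by $\ell/(1-x_A)$. The running also provides a
suitable value of $r$. Suppose that $\chi$ and $\Psi_j$ have a common Yukawa
coupling at $M_*$. The standard model gauge interactions enhance only
$\lambda_\Psi$, so that
\begin{equation}
 r=\prod_A(1-x_A)^{-4C_A^\Psi/b_A}>1 .
\end{equation}
For $m=100$ TeV we take
$(\alpha_1,\alpha_2,\alpha_3)=(0.0186,0.032,0.067)$. At $\ell\simeq11.1$ we
obtain $r=1.40$ for the triplets and $r=1.11$ for the doublets. Both values of
$\gamma$ are within $0.05$ of the minimum, and
\begin{equation}
 B_3\simeq0,\qquad B_2\simeq-0.7,\qquad B_1\simeq-1.1
 \qquad{\rm at}\quad M_*\simeq250\,m .
 \label{zero}
\end{equation}
One value of the cut-off thus nearly cancels the correction for all three
gauge groups. The electroweak remainders are positive and of order
$10^{-5}m^2$.

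The cancellation is not delicate. The QCD correction to the squarks is
$-1.5\times10^{-4}B_3\,m^2$. For $m=100$ TeV it is smaller than
$(1\ {\rm TeV})^2$ in magnitude throughout $190\lesssim M_*/m\lesssim330$, and
it is positive above the zero. Varying $r$ between 1.1 and 1.5 changes $B_3$
by at most $0.4$, which is within the same tolerance. At the same $m$, the
best five-pair model with $a=0$ gives $-(3.9\ {\rm TeV})^2$.

Now we come to the other difficulties of the decoupling solution. The two-loop
correction to the Higgs masses is cancelled together with that to the stops.
The largest logarithm at the next order involves the top Yukawa coupling
$y_t$, because the running masses are not zero between $m$ and $M_*$. Their
sum $X=m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2$ grows almost linearly in $\ln\mu$, from
zero at $M_*$ to $X_m\simeq4.4\times10^{-3}m^2$ just above the threshold.
Integrating the one-loop Yukawa term of the renormalization group equation, we
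find at leading logarithmic order
\begin{equation}
 \delta_tm_k^2\simeq-\eta_k\frac{y_t^2}{8\pi^2}\frac{\ell}{4}X_m
 \simeq-6\times10^{-5}\,\eta_k\,m^2 .
 \label{top}
\end{equation}
Here $\eta_k=1,2,3$ for $Q_3,U_3,H_u$, and we used an average value
$y_t^2\simeq0.4$. This moves the zero for $U_3$ to $M_*\simeq400\,m$. It also
leaves about $-2\times10^{-4}m^2$ in $m_{H_u}^2$. For comparison, take the
best five-pair model with $a=0$ and the same cut-off, and choose its boundary
squark masses so that the stops are light. The corresponding correction there
is about $-5\times10^{-4}m^2$. The gain for the Higgs mass is therefore
smaller than that for the stops. Since $X_m$ is nearly fixed by the condition
$B=0$, Eq.~(\ref{top}) grows with $\ell$. A moderately low cut-off, as
advocated in Ref.~\cite{KYY}, is thus still preferred.

The bound from the kaon mass difference is
$\sin^2\theta\,(\Delta m^2/m^2)^2(30\ {\rm TeV}/m)^2\lesssim1$ \cite{HKN2},
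where $\theta$ and $\Delta m^2$ are the mixing and splitting of the heavy down
squarks. At $m\simeq100$ TeV it holds with no alignment or degeneracy. The
bounds from CP violation and from mixing with the third generation are not
removed by this mass alone. As for the relic abundance, the gravitino mass is
of order 10 eV, so the lightest neutralino decays as in Ref.~\cite{KYY}. The
extra matter is stable, and the reheat temperature must lie well below its
mass.

A few remarks on the limits of these results are in order.
Eqs.~(\ref{B})--(\ref{bound}) are two-loop statements. We have not computed
the finite three-loop terms, which are expected to shift the zero and give
$m/m_0$ a ceiling of order $10^2$. We have also neglected the small Yukawa
couplings; an entry $y$ linking a heavy and a light generation contributes at
most a few times $10^{-5}m^2$ if $y\lesssim10^{-2}$. Eq.~(\ref{W}) has an
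unbroken R-symmetry and a spontaneously broken $\chi$ number. The gaugino
masses and the mass of the associated Goldstone boson must come from further
interactions, which we do not specify. At one loop the gaugino masses only
raise the stop masses.

Operators at the cut-off give the light scalars boundary masses of order
$F/M_*$. By Eq.~(\ref{stat}), $F\sim m(\xi+4|S|^2)^{1/2}$. For
$\lambda\simeq0.3$ and $\xi\sim|S|^2$ this is $F/M_*\simeq0.03\,m$ at the point
(\ref{zero}). A 1 TeV boundary mass at $m=100$ TeV then needs a coefficient of
about $0.1$ for these operators. This can be avoided by adding one pair
$\Phi,\bar\Phi$ of charge $+1$ with a coupling $\phi\,\Phi\bar\Phi$, which
gives it a mass $M_+\gg m$ for large $\xi$. The vacuum is unchanged and the
mixed anomalies cancel within the field theory. Since $h(t)\to\ln t-1$ for
small $t$, Eq.~(\ref{B}) holds with $a=1$ and $\ell=\ln(M_+^2/m^2)+1$. The
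cut-off can then be raised independently of the position of the zero.

In summary, we have studied the decoupling solution when the mixed anomaly of
the $U(1)_X$ is over-cancelled by vector-like matter. The two-loop correction
from the heavy generations then changes sign, so that color stability limits
the ratio $m/M_*$ and no longer $m$ itself. Near the zero, the sensitivity of
the light masses decreases as the inverse of the logarithm, which is
asymptotically the least possible in the class of models covered by
Eq.~(\ref{bound}). In an explicit model with five extra pairs, the first two
generations can be as heavy as about 100 TeV with TeV stops and flavor-universal
standard model gauge interactions, compared with about 20 TeV for the earlier
remedies.

\end{document}
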